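\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem-intro}{Theorem}
\newtheorem*{question-intro}{Questions}
\newtheorem*{corollary-intro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
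\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Good reduction of fusion categories]{Uniqueness of good reduction and an It\^o--Michler theorem for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cc$ be a fusion category in characteristic zero that has a good (i.e., semisimple) reduction modulo a prime $p$. We prove that this reduction is unique, that every module category over $\Cc$ has a good reduction too, and that every tensor functor between two such fusion categories can be reduced modulo $p$. No hypothesis on the global dimension is needed. This answers two questions of Etingof and Gelaki. The proof constructs a self-dual order in an algebra object.

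As an application, we show that a weakly group-theoretical fusion category has a good reduction modulo $p$ if and only if the squared dimensions of its simple objects are prime to $p$. This settles the weakly group-theoretical part of a third question of theirs. We also deduce that the existence of a Hopf order with semisimple reduction is preserved by Drinfeld twists.
\end{abstract}
\maketitle

\section{Introduction}

This paper arises from two lines of work on the arithmetic of semisimple Hopf algebras and fusion categories. We recall them first.

\subsection{Hopf orders and the integrality of characters}
A group algebra is defined over the integers, so it can be reduced modulo every prime. Cuadra and Meir discovered in \cite{CM1} that this may fail after a Drinfeld twist, and they gave further examples in \cite{CM2}. Carnovale, Cuadra, and Masut showed in \cite{CCM} that the group algebra of every finite non-abelian simple group has a twist with no Hopf order over a number ring.

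The idea behind \cite{CCM}, which goes back to \cite[Proposition 1.2]{CM1}, is that a character takes integral values on every order. One can therefore obtain information about an unknown order by evaluating one well chosen character $\chi$ on products. In \cite{CCM} a value $\chi(y^2)$ turns out to have a denominator, and so no order exists. Meir used the same principle in \cite{Me} to bound Hopf orders and to prove that they are finite in number.

\subsection{Good and bad primes for fusion categories}
Etingof and Gelaki studied the categorical side of the problem in \cite{EG}. Fix a prime $p$ and an embedding $\overline{\Q}\subset\overline{\Q}_p$. The prime $p$ is \emph{good} for a fusion category $\Cc$ over $\overline{\Q}$ if $\Cc$ has a model over the ring of integers of $\overline{\Q}_p$ whose special fiber is a fusion category with the same Grothendieck ring. That fiber is a \emph{good reduction} of $\Cc$.

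If $p$ is good, then the squared norms of the simple objects are $p$-adic units. An example of Snyder shows that the converse is false in general (\cite[Example 4.5]{EG}). For group-theoretical categories the converse is true (\cite[Theorem 3.5]{EG}), and its proof uses the It\^o--Michler theorem on character degrees. The following are Questions 5.3, 5.5, and 5.2 of \cite{EG}:

\begin{question-intro}
Let $\Cc$ be a fusion category and $p$ a prime.
\begin{enumerate}
\item[(a)] Is a good reduction of $\Cc$ modulo $p$ unique?
\item[(b)] If $p$ is good for $\Cc$, is it good for every module category over $\Cc$?
\item[(c)] Suppose that $\Cc$ is integral and that the dimensions of its simple objects are prime to $p$. Must $p$ be good? Is this so when $\Cc$ is weakly group-theoretical?
\end{enumerate}
\end{question-intro}

Apart from the group-theoretical case, the earlier results that we know of assume that $p$ does not divide the global dimension, so that the lifting theory of \cite[Section 9]{ENO1} applies. Under this assumption, (a) has a positive answer by \cite[Theorem 9.6]{ENO1}, whose proof was completed by Etingof in \cite{E} by means of invariant theory. Equivalences and certain other classes of tensor functors are shown there to reduce modulo $p$. Under the same assumption, $p$ is good for a weakly group-theoretical category (\cite[Proposition 2.9]{EG}). When $p$ divides the global dimension, the cohomology groups that control lifting need not vanish. We also mention the recent work \cite{Bu} on a theorem of It\^o--Michler type for weakly integral braided fusion categories. No braiding is assumed here.

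\subsection{Subject of the paper}
We answer (a) and (b) in the affirmative for all fusion categories and all primes (Theorems \ref{modules} and \ref{functors} and Corollary \ref{unique} abridged):

\begin{theorem-intro}
Let $\Cc$ and $\D$ be fusion categories for which $p$ is good. Then:
\begin{enumerate}
\item[(i)] The good reduction of $\Cc$ modulo $p$ is unique up to tensor equivalence.
\item[(ii)] Every module category over $\Cc$ has a good reduction, which is also unique.
\item[(iii)] Every tensor functor $\Cc\to\D$ extends to the integral models, uniquely up to a unique isomorphism. In particular, it can be reduced modulo $p$.
\end{enumerate}
\end{theorem-intro}

With these tools we answer the second part of (c) (Theorem \ref{main}):

\begin{theorem-intro}
Let $\Cc$ be a weakly group-theoretical fusion category. Then $p$ is good for $\Cc$ if and only if the integer $\FPdim(X)^2$ is prime to $p$ for every simple object $X$.
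\end{theorem-intro}

We do not settle (c) for arbitrary integral categories. By this theorem, a counterexample would be an integral fusion category that is not weakly group-theoretical, and would thus answer \cite[Question 2]{ENO2}.

For Hopf algebras we obtain a statement that contrasts with those of \cite{CM1}, \cite{CM2}, and \cite{CCM} (Theorem \ref{hopf} and Corollary \ref{twist} abridged):

\begin{corollary-intro}
A semisimple Hopf algebra over $\overline{\Q}_p$ has at most one Hopf order with semisimple reduction. If it has one, then so do all its Drinfeld twists.
\end{corollary-intro}

Let us outline the proofs. An indecomposable module category over $\Cc$ is the category of modules over an algebra $A$ in $\Cc$ that contains the unit object once. The projection $\chi:A\to\one$ resembles the character in \cite{CCM}: it is integral on every order of $A$. We evaluate it on products, with the aim of constructing an order. The resulting pairing has integral discriminant, and we choose an order for which the valuation of this discriminant is least. If its reduction had a nilpotent ideal, a small rescaling would lower the valuation. A theorem of Coulembier, Stroi\'nski, and Zorman \cite{CSZ} then shows that the reduction has a semisimple category of modules. This gives (b).

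A tensor functor $\Cc\to\D$ makes $\D$ a bimodule category. Applying (b) to it, we extend the functor to the models. The case of the identity functor gives (a). It follows that good reduction passes along suitable Morita equivalences and equivariantizations. Finally, Natale's theorem on the core \cite{N} and the It\^o--Michler theorem allow us to reach the integral categories in the second theorem from pointed ones by these two operations.

Enlarging an order until its discriminant is minimal is a classical device; see \cite{Rei}. Parts (i) and (ii) of the first theorem are $p$-adic analogues of two known results on unitary fusion categories: the uniqueness of the unitary structure \cite{Reu} and the unitarizability of separable algebras \cite{GYZ}.

\subsection{Organization of the paper}
Section 2 fixes the language of integral models and states the three external theorems on which we mainly rely. Section 3 constructs the self-dual order (Proposition \ref{key}). Section 4 treats module categories, tensor functors, and uniqueness. Section 5 determines the good primes of weakly group-theoretical categories. Section 6 contains the application to Hopf orders.

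\section{Background and preliminaries}

Our general reference for tensor categories is \cite{EGNO}.

\subsection{Conventions}
We write $K=\overline{\Q}_p$ and denote by $v:K^\times\to\Q$ its valuation, by $R$ its valuation ring, by $\mm$ the maximal ideal of $R$, and by $k=\overline{\mathbb{F}}_p$ the residue field. We fix a homomorphism $\Q\to K^\times$, $a\mapsto p^a$, with $v(p^a)=a$. The definitions in \cite{EG} depend only on the extension of scalars to $K$, so we work over $K$ unless we say otherwise. Results on complex fusion categories apply, since $K$ is abstractly isomorphic to $\mathbb{C}$.

A tensor functor is a linear strong monoidal functor. Module categories over a multifusion category are assumed to be semisimple with finitely many simple objects. For a multifusion category $\Cc$ we write $\one=\bigoplus_{x\in\Pi}\one_x$, with $\one_x$ simple, and $\Cc_{xy}=\one_x\ot\Cc\ot\one_y$. Each $\Cc_{xx}$ is a fusion category, and $\Cc$ is indecomposable if and only if every $\Cc_{xy}$ is non-zero.

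Let $M\in\Cc_{xy}$ be simple. Its left and right duals are isomorphic. So there are two pairs of duality morphisms
\begin{align*}
\ev&:M^*\ot M\to\one_y, & \coev&:\one_x\to M\ot M^*,\\
\ev'&:M\ot M^*\to\one_x, & \coev'&:\one_y\to M^*\ot M.
\end{align*}
The \emph{squared norm} of $M$ is the non-zero scalar $|M|^2=(\ev'\circ\coev)(\ev\circ\coev')$. It does not depend on the choices.

\subsection{Good models}
An $R$-linear additive category $\X$ is \emph{split} if it has finitely many objects $X_i$, called simple, such that $\Hom(X_i,X_j)=\delta_{ij}R$ and every object is a finite direct sum of them. A morphism is then a tuple of matrices over $R$. Extending scalars in the modules of morphisms gives semisimple categories $\X_K$ and $\X_k$ with the same objects as $\X$. A morphism of $\X_K$ is \emph{integral} if it belongs to $\X$. A morphism of $\X$ is invertible if and only if its reduction is.

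A \emph{good model} of a multifusion category $\Cc$ is a split rigid monoidal $R$-linear category $\X$ with a tensor equivalence $\X_K\simeq\Cc$. We use the equivalence to identify $\Cc$ with $\X_K$. The prime $p$ is \emph{good} for $\Cc$ if a good model exists, and $\X_k$ is then a \emph{good reduction}; see \cite[Definition 2.1]{EG}. A \emph{good model over $\X$} of a $\Cc$-module category $\M$ is a split $\X$-module category $\N$ with an equivalence $\N_K\simeq\M$ of $\Cc$-module categories.

Every pointed fusion category has a good model, since its $3$-cocycle can be chosen with values in roots of unity. If $\X$ and $\Y$ are good models of $\Cc$ and $\D$, then the split category $\X\boxtimes\Y$ with simple objects $X_i\boxtimes Y_j$ is a good model of $\Cc\boxtimes\D$.

\begin{remark}\label{equiv}
An $R$-linear functor between split categories that becomes an equivalence over $K$ is an equivalence. Indeed, it induces a bijection between the simple objects.
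\end{remark}

We will recognize split categories as follows:

\begin{lemma}\label{split}
Let $E$ be an $R$-algebra, free of finite rank, such that $E\ot_Rk$ is semisimple. Then $E$ is a product of matrix algebras over $R$. Consequently, an idempotent complete $R$-linear additive category is split if it has an object $P$ with $\End(P)\simeq E$ such that every object is a summand of some $P^{\oplus n}$.
\end{lemma}

\begin{proof}
The algebra $E$ is defined over the ring of integers of every sufficiently large finite extension of $\Q_p$. These rings are complete. So a complete set of orthogonal primitive idempotents of $E\ot_Rk$ lifts to a complete orthogonal set $\{e_a\}$ in $E$. Each $e_aEe_b$ is free of rank at most one, and $e_aEe_a=Re_a$. If $e_aEe_b\neq0$, then the product of generators of $e_aEe_b$ and $e_bEe_a$ is non-zero modulo $\mm$, and hence generates $Re_a$. Thus the modules $e_aE$ have endomorphism ring $R$, and any two of them either are isomorphic or admit no non-zero maps between them. This proves the first claim. The category in the second claim is equivalent to that of finitely generated projective $E$-modules.
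\end{proof}

\subsection{Three results from the literature}
An algebra in a fusion category is \emph{exact} if its category of right modules is semisimple. The next statement is the case of fusion categories of a theorem on finite tensor categories.

\begin{theorem}[Coulembier--Stroi\'nski--Zorman, {\cite[Theorem 7.1]{CSZ}}]\label{csz}
Let $B$ be an algebra in a fusion category over an algebraically closed field of any characteristic. If $B$ has no non-zero nilpotent two-sided ideal, then $B$ is exact.
\end{theorem}

A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. This class is closed under extensions, equivariantizations, fusion subcategories, and Drinfeld centers (\cite[Proposition 4.1]{ENO2}). Let $\E=\Rep(G)$ be a maximal Tannakian subcategory of a braided fusion category. The de-equivariantization $(\E')_G$ of its centralizer is called the \emph{core}.

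\begin{theorem}[Natale, \cite{N}]\label{natale}
The core of an integral weakly group-theoretical braided fusion category is pointed.
\end{theorem}

The last result depends on the classification of finite simple groups. It is not used in Sections 3 and 4.

\begin{theorem}[It\^o--Michler, \cite{Mi}]\label{im}
If all the irreducible characters of a finite group have degree prime to $p$, then the group has a normal abelian Sylow $p$-subgroup.
\end{theorem}

\section{Strategy of proof: the order of least discriminant}

Throughout this section, $\Cc$ is a fusion category with a good model $\X$.

\subsection{The character of a connected algebra}
An algebra $(A,m,u)$ in a fusion category is \emph{connected} if $\Hom(\one,A)$ is one-dimensional. There is then a unique morphism $\chi:A\to\one$ with $\chi u=\id$. We call it the \emph{character} of $A$. For example, a semisimple Hopf algebra is a connected algebra in its category of comodules, and $\chi$ is its normalized regular character. For subobjects $N,N'\subseteq A$ we write $NN'$ for the image of $N\ot N'$ under $m$.

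\begin{lemma}\label{division}
Let $(B,m,u)$ be a connected exact algebra in a fusion category over $K$ or $k$. Then:
\begin{enumerate}
\item[(i)] The morphism $B\to B^*$ induced by $\chi m:B\ot B\to\one$ is invertible.
\item[(ii)] $NN\neq0$ for every non-zero subobject $N\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right $B$-module $B$ is semisimple, and $\End_B(B)\simeq\Hom(\one,B)$ is one-dimensional. So it is simple, and $NB=B$ for every $N\neq0$. Hence $\chi m$ does not vanish on $N\ot B$. This shows that $B\to B^*$ is injective. It is invertible because both objects have the same length. Finally, $NNB=NB=B$.
\end{proof}

An \emph{order} of an algebra $A$ in $\Cc$ is an algebra $\Lambda$ in $\X$ with an isomorphism of algebras $\Lambda\simeq A$ in $\Cc$. Its \emph{reduction} $\Lambda_k$ is an algebra in $\X_k$. We say that $\Lambda$ \emph{contains} another order $\Lambda'$ if the composite $\Lambda'\simeq A\simeq\Lambda$ is integral. The next observation is our counterpart of \cite[Proposition 1.2]{CM1}.

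\begin{lemma}\label{character}
The character of a connected algebra in $\Cc$ is integral on each of its orders.
\end{lemma}

\begin{proof}
Write an order as $\Lambda=\one\oplus U$ in $\X$, with $\Hom(\one,U)=0$. Its unit is $c$ times the inclusion of $\one$, for some $c\in R$. Since $\Lambda_k$ is a non-zero unital algebra, $c\notin\mm$. The character is $c^{-1}$ times the projection onto $\one$.
\end{proof}

Thus $\chi m$ induces an integral morphism $\Lambda\to\Lambda^*$. We call $\Lambda$ \emph{self-dual} if this morphism is invertible in $\X$.

\subsection{The self-dual order}
All our results rest on the following:

\begin{proposition}\label{key}
Let $(A,m,u)$ be a connected exact algebra in $\Cc$. Then $A$ has an order whose reduction is exact. Any such order is self-dual and contains every order of $A$. In particular, it is unique.
\end{proposition}

\begin{proof}
We proceed in four steps.

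\smallskip
Step 1. \emph{The discriminant.} We can assume that $A=\one\oplus A'$ as an object of $\X$, where $A'=\bigoplus_iX_i^{\oplus n_i}$ does not contain $\one$, and that $u$ is the inclusion. Then $\chi$ is the projection. Put
$$V=\Hom_{\Cc}(A\ot A,A),\qquad V_R=\Hom_{\X}(A\ot A,A).$$
The group $\Gamma=\prod_i\GL_{n_i}(K)$ acts on $A$, trivially on $\one$. It acts on $V$ by $g\cdot\mu=g\mu(g^{-1}\ot g^{-1})$. Let $Z$ be the Zariski closure of the orbit $\Gamma\cdot m$, and put $Z_R=Z\cap V_R$. The variety $Z$ is irreducible and the orbit is open in it.

Every $\mu\in(\Gamma\cdot m)\cap V_R$ defines an order $(A,\mu,u)$. Such elements exist. Indeed, let $g$ act on $A'$ by a scalar $t^{-1}$. It multiplies the components $A'\ot A'\to A'$ and $A'\ot A'\to\one$ of $m$ by $t$ and $t^2$. The remaining components are zero or unit constraints, and they do not change. So $g\cdot m\in V_R$ when $v(t)$ is large.

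For $\mu\in V$, let $\phi_\mu:A\to A^*$ be the morphism induced by $\chi\mu$. By Lemma \ref{division}(i), the objects $A$ and $A^*$ have the same multiplicities. After fixing decompositions in $\X$, we can therefore regard $\phi_\mu$ as a tuple of square matrices. Let $\delta(\mu)$ be the product of their determinants. Then $\delta$ is a polynomial function on $V$ with $\delta(m)\neq0$. It maps $V_R$ into $R$ because $\chi$ is integral. Since $\chi g=\chi$, we have $\phi_{g\cdot\mu}=(g^{-1})^*\phi_\mu\,g^{-1}$. Writing $\det g=\prod_i\det g_i$, we get
\begin{equation}\label{disc}
\delta(g\cdot\mu)=(\det g)^{-2}\,\delta(\mu).
\end{equation}

\smallskip
Step 2. \emph{The function $v\circ\delta$ attains a minimum on $Z_R$, at a point of the orbit.} Take coordinates $T_1,\dots,T_n$ on $V$ given by a basis of $V_R$. The polynomial $\delta$ and a finite set of equations for $Z$ have coefficients in a finite extension $K_0$ of $\Q_p$. The quotient of the Tate algebra $K_0\langle T_1,\dots,T_n\rangle$ by these equations is an affinoid algebra. Its maximal ideals correspond to the Galois orbits in $Z_R$. The maximum modulus principle states that the absolute value of an element of a non-zero affinoid algebra attains its supremum on the maximal spectrum (\cite[Section 6.2.1]{BGR}). Hence $v\circ\delta$ attains a minimum at some $\mu_0\in Z_R$. This minimum is finite by Step 1.

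Every $\mu\in Z$ that is $p$-adically close enough to $\mu_0$ lies in $V_R$ and satisfies $v(\delta(\mu))=v(\delta(\mu_0))$. So it suffices to see that $\mu_0$ is a $p$-adic limit of points of the orbit. If $\mu_0$ is not in the orbit, take an irreducible curve in $Z$ through $\mu_0$ and $m$. All but finitely many of its points are in the orbit. Moreover, $\mu_0$ is not $p$-adically isolated on the curve, by the implicit function theorem applied to its normalization. This proves the claim.

We fix $\mu\in(\Gamma\cdot m)\cap V_R$ at which the minimum is attained and put $\Lambda=(A,\mu,u)$.

\smallskip
Step 3. \emph{The algebra $\Lambda_k$ is exact.} Suppose that it is not. By Theorem \ref{csz}, it has a non-zero nilpotent ideal. The last non-zero power of that ideal is an ideal $N$ with $NN=0$. It cannot contain the summand $\one$, so it lies in $A'$. We lift $N$ and a complement to a decomposition $A'=N\oplus N'$ in $\X$ and put $C=\one\oplus N'$.

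Let $g\in\Gamma$ act on $N$ by a scalar $t$ and on $C$ by the identity. Put $e(N)=1$ and $e(C)=0$. For $U,U',U''\in\{N,C\}$, the element $g$ multiplies the component $U\ot U'\to U''$ of $\mu$ by $t^{\,e(U'')-e(U)-e(U')}$. The exponent is negative only for the components
$$N\ot C\to C,\qquad C\ot N\to C,\qquad N\ot N\to C,\qquad N\ot N\to N.$$
All four vanish modulo $\mm$, because $N$ is an ideal of square zero in $\Lambda_k$. They have finitely many matrix entries, and $v(K^\times)=\Q$. We can therefore choose $t$ with $v(t)>0$ so small that $g\cdot\mu\in V_R$. If $\ell>0$ is the length of $N$, then \eqref{disc} gives
$$v(\delta(g\cdot\mu))=v(\delta(\mu))-2\ell\,v(t).$$
This contradicts the choice of $\mu$.

\smallskip
Step 4. \emph{Self-duality and maximality.} Now let $(\Lambda,\mu)$ be any order with exact reduction. By Lemma \ref{character}, $\chi$ reduces to the character of the connected algebra $\Lambda_k$. By Lemma \ref{division}(i), the morphism $\Lambda\to\Lambda^*$ is invertible modulo $\mm$. So $\Lambda$ is self-dual.

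Let $(\Lambda',\mu')$ be another order and $f:\Lambda'\to\Lambda$ the corresponding isomorphism of algebras in $\Cc$. Suppose that $f$ is not integral. Then there is $t\in\mm$ such that $tf$ is integral and non-zero modulo $\mm$. We have
$$\mu\circ(tf\ot tf)=t\,(tf)\circ\mu'\equiv0\pmod{\mm}.$$
So the image $N\neq0$ of the reduction of $tf$ satisfies $NN=0$. This contradicts Lemma \ref{division}(ii).
\end{proof}

\section{Reduction of module categories and tensor functors}

We work here with multifusion categories, since Section 5 requires this generality.

\subsection{Statements}

\begin{theorem}\label{modules}
Let $\X$ be a good model of a multifusion category $\Cc$. Every $\Cc$-module category has a good model over $\X$. It is unique up to equivalence of $\X$-module categories.
\end{theorem}

\begin{theorem}\label{functors}
Let $\X$ and $\Y$ be good models of multifusion categories $\Cc$ and $\D$.
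\begin{enumerate}
\item[(i)] Every tensor functor $F:\Cc\to\D$ is monoidally isomorphic to $\Phi_K$ for some $R$-linear tensor functor $\Phi:\X\to\Y$.
\item[(ii)] Suppose that $\D$ is a fusion category. Let $\Phi,\Phi':\X\to\Y$ be $R$-linear tensor functors. Then every monoidal isomorphism $\Phi_K\to\Phi'_K$ is integral.
\end{enumerate}
\end{theorem}

We prove them in the next two subsections. They have the following consequences:

\begin{corollary}\label{unique}
Any two good models of a fusion category are equivalent as $R$-linear monoidal categories. Hence a fusion category has at most one good reduction modulo $p$, up to tensor equivalence.
\end{corollary}

\begin{proof}
Apply Theorem \ref{functors}(i) to the identity functor and use Remark \ref{equiv}.
\end{proof}

\begin{corollary}
Every pivotal structure and every braiding on a fusion category $\Cc$ is defined on its good model, when the latter exists.
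\end{corollary}

\begin{proof}
A pivotal structure is a monoidal isomorphism from the identity to the double dual, so Theorem \ref{functors}(ii) applies. A braiding makes $\ot:\Cc\boxtimes\Cc\to\Cc$ a tensor functor. Extend it to $\Phi:\X\boxtimes\X\to\X$. The restrictions $\Phi_1,\Phi_2$ to the two factors come with monoidal isomorphisms to the identity over $K$. These and their inverses are integral. The braiding is the composite
$$X\ot Y\simeq\Phi_2(X)\ot\Phi_1(Y)\simeq\Phi(Y\boxtimes X)\simeq\Phi_1(Y)\ot\Phi_2(X)\simeq Y\ot X,$$
so it is an isomorphism in $\X$.
\end{proof}

\subsection{Module categories}
We prove Theorem \ref{modules}. The decomposition of a module category into indecomposable ones is read off from the multiplicities, so any good model decomposes in the same way. We can thus assume that our module category $\M$ is indecomposable.

Choose a simple $M\in\M$ and let $x$ be such that $\one_x\ot M\simeq M$. The internal endomorphism algebra $A$ of $M$ lies in $\Cc_{xx}$. By Ostrik's theorem (\cite[Theorem 7.10.1]{EGNO}), $\M$ is equivalent to the category $\Cc_A$ of right $A$-modules in $\Cc$. In particular, $A$ is a connected exact algebra in $\Cc_{xx}$. Proposition \ref{key} gives an order $\Lambda$ in $\X_{xx}$ such that $B=\Lambda_k$ is exact.

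We claim that the category of right $B$-modules in the whole of $\X_k$ is semisimple. The free modules $X\ot B$ are projective, so it suffices to show that every module is a summand of a free one. Every module is a direct sum of modules lying in the components $(\X_k)_{yx}$. Let $N\neq0$ be one of these, and take $Y\neq0$ in $(\X_k)_{xy}$. The module $Y\ot N$ lies in $(\X_k)_{xx}$, so it is a summand of a free module. The same then holds for $Y^*\ot Y\ot N$. Since $\one_y$ is a summand of $Y^*\ot Y$, it holds for $N$.

Let $\N$ be the category of right $\Lambda$-modules in $\X$ that are summands of free modules. It is an idempotent complete $\X$-module category. The formula
$$\Hom_\Lambda(X\ot\Lambda,X'\ot\Lambda)\simeq\Hom_\X(X,X'\ot\Lambda)$$
shows that its modules of morphisms are free of finite rank and commute with extension of scalars to $k$ and to $K$. Put $P=\bigoplus_iX_i\ot\Lambda$. By the claim, $\End_\Lambda(P)\ot_Rk$ is semisimple. So $\N$ is split by Lemma \ref{split}. The module functor $\N_K\to\Cc_A$ is fully faithful. Its essential image contains the free modules, and it is closed under summands because $\N_K$ is semisimple. Hence it is an equivalence, and $\N$ is a good model of $\M$.

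Let $\N'$ be another good model, and regard $M$ as an object of it. The functor $X\mapsto\Hom_{\N'}(X\ot M,M)$ on $\X$ is represented by
$$\Lambda'=\bigoplus_i\Hom_{\N'}(X_i\ot M,M)\ot_RX_i.$$
Composition makes $\Lambda'$ an order of $A$. Its reduction is the internal endomorphism algebra of $M$ in the semisimple category $\N'_k$, so it is exact. By Proposition \ref{key}, $\Lambda'\simeq\Lambda$ as algebras in $\X$. The assignment $X\ot\Lambda'\mapsto X\ot M$ is a fully faithful module functor on free modules, and every object of $\N'$ is a summand of some $X\ot M$. It therefore extends to an equivalence $\N\simeq\N'$. \qed

\subsection{Tensor functors}
We prove Theorem \ref{functors}.

(i) Let $\Cc$ act on $\D$ on the left through $F$, and let $\D$ act on itself on the right. This makes $\D$ a module category over $\Cc\boxtimes\D^{\mathrm{rev}}$, where $\D^{\mathrm{rev}}$ is $\D$ with the reversed tensor product. We apply Theorem \ref{modules} to the good model $\X\boxtimes\Y^{\mathrm{rev}}$. We obtain a split $(\X,\Y)$-bimodule category $\N$ and an equivalence of bimodule categories $\Theta:\N_K\to\D$.

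Choose $N\in\N$ with $\Theta(N)\simeq\one$, and consider the right $\Y$-module functor
$$\Psi:\Y\to\N,\qquad Y\mapsto N\ot Y.$$
As a right module functor, $\Theta\Psi_K$ is isomorphic to the identity of $\D$. By Remark \ref{equiv}, $\Psi$ is an equivalence. We transport the left action of $\X$ along $\Psi$. This gives an action of $\X$ on $\Y$ by right $\Y$-module functors. The monoidal category of such functors is equivalent to $\Y$, acting by left multiplication. So the action is given by an $R$-linear tensor functor $\Phi:\X\to\Y$.

Now $\Theta\Psi_K$ is an equivalence of bimodule categories from $\D$, with left action through $\Phi_K$, to $\D$, with left action through $F$. We may replace its underlying right module functor by the identity. Its left module structure is then a monoidal isomorphism $\Phi_K\simeq F$.

(ii) For a morphism $f$ of $\Y_K$, let $v(f)$ be the least valuation of its matrix entries. In the fusion category $\Y_k$ the tensor product of two non-zero morphisms is non-zero. Hence $v(f\ot f)=2v(f)$.

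Let $\eta:\Phi_K\to\Phi'_K$ be a monoidal isomorphism. Choose a simple object $X$ for which $c=v(\eta_X)$ is least. Up to isomorphisms of $\Y$, the morphism $\eta_{X\ot X}$ equals $\eta_X\ot\eta_X$. It is also a direct sum of components of $\eta$ at simple objects. Therefore $2c\geq c$, that is, $c\geq0$. \qed

\section{Good primes for weakly group-theoretical categories}

\subsection{Statement}
A weakly group-theoretical category has integer Frobenius--Perron dimension. Hence $|X|^2=\FPdim(X)^2$ for each simple object $X$, and this number is an integer (\cite[Propositions 8.24 and 8.27]{ENO1}).

\begin{theorem}\label{main}
Let $\Cc$ be a weakly group-theoretical fusion category. Then $p$ is good for $\Cc$ if and only if $\FPdim(X)^2$ is prime to $p$ for every simple object $X$.
\end{theorem}

The necessity of the condition is \cite[Proposition 2.4]{EG}. For the sufficiency we first show that good reduction is preserved by two constructions. These results hold for arbitrary multifusion categories.

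\subsection{Morita equivalence}
Let $\B$ be a multifusion category and $M\in\B_{xy}$ a simple object. Then $A=M\ot M^*$ is a connected algebra in $\B_{xx}$, with $u=\coev$ and $m=\id\ot\ev\ot\id$. The object $M$ is an invertible bimodule between the algebras $A$ and $\one_y$ of $\B$, with inverse $M^*$. So the category of right $A$-modules in $\B_{xx}$ is equivalent to $\B_{xy}$, and $A$ is exact.

Rescale $\ev'$ and $\coev'$ so that $\ev'=\chi$. Then $\ev\circ\coev'=|M|^2$. The morphism $\Delta=\id\ot\coev'\ot\id:A\to A\ot A$ is a map of $A$-bimodules, and
\begin{equation}\label{frob}
(\chi\ot\id)\Delta=(\id\ot\chi)\Delta=\id,\qquad m\Delta=|M|^2\,\id.
\end{equation}
Thus $A$ is a Frobenius algebra, and $\Delta u$ is the copairing inverse to the pairing $\chi m$.

\begin{proposition}\label{morita}
Let $\B$ be a multifusion category and $x\in\Pi$. Suppose that $p$ is good for $\B_{xx}$ and that, for every $y\in\Pi$, there is a simple $M_y\in\B_{xy}$ with $|M_y|^2\in R^\times$. Then $p$ is good for $\B$.
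\end{proposition}

\begin{proof}
Let $\X$ be a good model of $\B_{xx}$. Put $A_y=M_y\ot M_y^*$ and $A=\bigoplus_yA_y$. The functors $N\mapsto M_y\ot N\ot M_z^*$, for $N\in\B_{yz}$, give a tensor equivalence from $\B$ to the category of $A$-bimodules in $\B_{xx}$.

By Proposition \ref{key}, $A_y$ has a self-dual order $\Lambda_y$. The copairing $\Delta u$ is then integral, and so is $\Delta=(m\ot\id)(\id\ot\Delta u)$. By \eqref{frob}, $|M_y|^{-2}\Delta$ is an integral bimodule section of the multiplication. Hence $\Lambda=\bigoplus_y\Lambda_y$ is a separable Frobenius algebra in $\X$.

Let $\Y$ be the category of $\Lambda$-bimodules in $\X$. By separability, $U\ot_\Lambda U'$ is the image of an idempotent of $U\ot U'$. So $\Y$ is monoidal, and its tensor product commutes with extension of scalars. Separability also shows that every bimodule is a summand of a free one $\Lambda\ot X\ot\Lambda$. The same holds over $k$ and over $K$, where the categories of bimodules are therefore semisimple. Bimodule maps from $\Lambda\ot X\ot\Lambda$ to $U$ correspond to morphisms $X\to U$, so they commute with extension of scalars. Lemma \ref{split}, applied to $\bigoplus_i\Lambda\ot X_i\ot\Lambda$, shows that $\Y$ is split. As in the proof of Theorem \ref{modules}, $\Y_K$ is equivalent to the category of $A$-bimodules.

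Since $\Lambda$ is Frobenius, the $(\Lambda,\one)$-bimodule $\Lambda$ and the $(\one,\Lambda)$-bimodule $\Lambda$ are dual to each other on both sides. So free bimodules have left and right duals, and so do their summands. Thus $\Y$ is rigid, and it is a good model of $\B$.
\end{proof}

In the case that we need, the squared norms are easy to find:

\begin{lemma}\label{norm}
If $\B_{xx}$ is pointed and $M\in\B_{xy}$ is simple, then $|M|^2=\FPdim(M\ot M^*)$.
\end{lemma}

\begin{proof}
We have $M\ot M^*=\bigoplus_{s\in S}s$, where $S$ is the group of invertible objects $s$ with $s\ot M\simeq M$. Write $\Delta u=\sum_s\gamma_s$, with $\gamma_s:\one_x\to s\ot s^{-1}$. On the summand $s^{-1}$, Equation \eqref{frob} gives $(\chi m\ot\id)(\id\ot\gamma_s)=\id$. Since $m=u\chi m$ on $s^{-1}\ot s$, the left-hand side equals
$$m(m\ot\id)(\id\ot\gamma_s)=m(\id\ot m\gamma_s).$$
Now $m\gamma_s$ is a multiple of $u$, so $m\gamma_s=u$. Summing over $s$, we get $|M|^2=|S|$.
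\end{proof}

\subsection{Equivariantization}
Let a finite group $G$ act on a multifusion category $\B$ by tensor autoequivalences. We write $G_M$ for the stabilizer of the class of a simple object $M$, and $G_x$ for that of $\one_x$. If $M\in\B_{xy}$, then $G_M\subseteq G_x\cap G_y$. The equivariant objects supported on the orbit of $M$ correspond to the modules over a twisted group algebra of $G_M$. For $M=\one_x$ the cocycle is trivial.

\begin{proposition}\label{equivariant}
Let $\X$ be a good model of $\B$. Then the action of $G$ is isomorphic to one defined on $\X$. If every $G_x$ has order prime to $p$, then $p$ is good for $\B^G$.
\end{proposition}

\begin{proof}
By Theorem \ref{functors}(i) and Remark \ref{equiv}, we can assume that each $g$ acts by $(\Phi_g)_K$ for a tensor autoequivalence $\Phi_g$ of $\X$. We must make the monoidal isomorphisms $\gamma_{g,h}:(\Phi_g\Phi_h)_K\to(\Phi_{gh})_K$ invertible over $R$.

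For a simple $X$, let $w_{g,h}(X)\in\Q$ be the valuation of the component of $\gamma_{g,h}$ at $X$. Call a function $w$ on simple objects \emph{additive} if $w(X'')=w(X)+w(X')$ whenever $X''$ occurs in $X\ot X'$. Since $\gamma_{g,h}$ is monoidal, its component at $X\ot X'$ is $p^{w_{g,h}(X)+w_{g,h}(X')}$ times an isomorphism of $\X$. So $w_{g,h}$ is additive. The coherence of the action gives
$$w_{gh,l}(X)+w_{g,h}(lX)=w_{g,hl}(X)+w_{h,l}(X).$$
Put $b_h=\frac1{|G|}\sum_gw_{g,h}$. Averaging the last equation over $g$, we obtain
$$w_{h,l}(X)=b_h(lX)+b_l(X)-b_{hl}(X).$$
The functions $b_h$ are additive. Hence the scalars $p^{b_h(X)}$ define a monoidal automorphism $\beta_h$ of $(\Phi_h)_K$. Replace $\gamma_{h,l}$ by $\beta_{hl}\circ\gamma_{h,l}\circ(\beta_h\ast\beta_l)^{-1}$, where $\ast$ is horizontal composition. We get an isomorphic action for which all the valuations are zero. It is defined on $\X$.

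The category $\X^G$ is rigid and monoidal. As an $R$-linear category it is a direct sum indexed by the orbits of simple objects $M$. The summand attached to $M$ consists of the modules over a twisted group ring $R^\alpha G_M$ that are free of finite rank over $R$. Suppose that every $G_x$ has order prime to $p$. Then so does $G_M$, and $k^\alpha G_M$ is semisimple. By Lemma \ref{split}, $R^\alpha G_M$ is a product of matrix algebras. So $\X^G$ is split and $(\X^G)_K\simeq\B^G$.
\end{proof}

Together, the two propositions determine the good primes of a graded extension. Note that $p$ may divide the order of the grading group.

\begin{corollary}\label{graded}
Let $\Cc=\bigoplus_{g\in G}\Cc_g$ be a faithfully graded fusion category. Then $p$ is good for $\Cc$ if and only if it is good for $\Cc_1$ and every $\Cc_g$ contains a simple object whose squared norm lies in $R^\times$.
\end{corollary}

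\begin{proof}
The conditions are necessary, since a good model restricts to fusion subcategories and squared norms are non-zero in a good reduction. Conversely, let $\B$ be the multifusion category with $\Pi=G$ and $\B_{g,h}=\Cc_{g^{-1}h}$. Proposition \ref{morita} shows that $p$ is good for $\B$. The group $G$ acts on $\B$ by left translation of the indices. This action is free on $\Pi$, and $\B^G\simeq\Cc$. So Proposition \ref{equivariant} applies.
\end{proof}

We need one more fact about equivariantizations. Suppose that $\B$ is indecomposable, and put $d(M)=\FPdim(M\ot M^*)^{1/2}$ for $M\in\B_{xy}$. This is the usual Frobenius--Perron dimension in a multifusion category. It is additive on each $\B_{xy}$, and $d(M\ot N)=d(M)d(N)$ for $M\in\B_{xy}$ and $N\in\B_{yz}$. Its values are algebraic integers.

\begin{lemma}\label{degrees}
Let $G$ act on an indecomposable multifusion category $\B$, transitively on $\Pi$. Suppose that the simple objects of the fusion category $\B^G$ have integer dimensions prime to $p$. Then:
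\begin{enumerate}
\item[(i)] For every simple $M\in\B_{xy}$, the numbers $d(M)$ and $[G_x:G_M]$ are integers prime to $p$.
\item[(ii)] The irreducible characters of $G_x$ have degrees prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an equivariant object $U$, the number $\sum_zd(\one_x\ot U\ot\one_z)$ does not depend on $x$, by transitivity. It therefore defines a character of the Grothendieck ring of $\B^G$ that is positive on simple objects. So it equals $\FPdim(U)$.

Take the simple object $U$ attached to $M$ and to an irreducible module $\rho$ over the twisted group algebra of $G_M$. It contains each object in the orbit of $M$ with multiplicity $\dim\rho$. Exactly $[G_x:G_M]$ of those objects lie in $\one_x\ot\B$. Hence
\begin{equation}\label{dim}
\FPdim(U)=\dim\rho\cdot[G_x:G_M]\cdot d(M).
\end{equation}
Thus the algebraic integer $d(M)$ is rational, and all three factors are integers prime to $p$. This proves (i). Taking $M=\one_x$ gives (ii).
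\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\FPdim(X)^2$ is prime to $p$ for every simple $X\in\Cc$. By \cite[Theorem 3.10]{GN}, $\Cc$ has a faithful grading whose trivial component is integral. By Corollary \ref{graded}, it suffices to treat that component. So we assume that $\Cc$ is integral.

\smallskip
Step 1. \emph{We write $\Cc$ as an equivariantization.} The center $\Zc(\Cc)$ is integral and weakly group-theoretical. Take a maximal Tannakian subcategory $\E=\Rep(G)$ of it. The algebra of functions on $G$ is a connected commutative separable algebra in $\Zc(\Cc)$. Let $\B$ be the category of its modules in $\Cc$. This is a multifusion category with an action of $G$, and $\B^G\simeq\Cc$ (\cite[Section 4.2]{DGNO}). The action is transitive on $\Pi$ because the unit of $\Cc$ is simple.

By Schauenburg's theorem (\cite[Corollary 4.5]{Sch}, see also \cite[Theorem 3.20]{DMNO}), $\Zc(\B)$ is the category of local modules over that algebra in $\Zc(\Cc)$. This category is the core $(\E')_G$, which is a pointed fusion category by Theorem \ref{natale}. Its unit is simple, so $\B$ is indecomposable and $\Zc(\B_{xx})\simeq\Zc(\B)$ for all $x$. Every simple object of $\B_{xx}$ is a summand of the image of a central object. Hence $\B_{xx}$ is pointed.

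\smallskip
Step 2. \emph{We find a normal $p$-subgroup.} This step adapts an argument in the proof of \cite[Theorem 3.5]{EG}. By Lemma \ref{degrees}(ii) and Theorem \ref{im}, each $G_x$ has a unique Sylow $p$-subgroup $P_x$. Given $x$ and $y$, take a simple $M\in\B_{xy}$. By Lemma \ref{degrees}(i), $P_x\subseteq G_M\subseteq G_y$. Hence $P_x\subseteq P_y$, and by symmetry $P_x=P_y$. We call this group $P$. It fixes every element of $\Pi$, and it is normal in $G$ because $gP_xg^{-1}=P_{gx}$.

\smallskip
Step 3. \emph{We equivariantize in two stages.} The category $\B'=\B^P$ is an indecomposable multifusion category with the same set $\Pi$. The group $G/P$ acts on it, transitively on $\Pi$, and $(\B')^{G/P}\simeq\Cc$. Lemma \ref{degrees}(i), applied to this action, shows that $d(M)$ is an integer prime to $p$ for every simple $M\in\B'$.

On the other hand, $\B'_{xx}=(\B_{xx})^P$ is the equivariantization of a pointed category by a $p$-group. The dimension of each of its simple objects is an index in $P$ times the degree of an irreducible projective representation of a subgroup of $P$, as in \eqref{dim}. So it is a power of $p$. It must then be $1$, and $\B'_{xx}$ is pointed. In particular, $p$ is good for $\B'_{xx}$.

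By Lemma \ref{norm}, $|M|^2=d(M)^2\in R^\times$ for every simple $M\in\B'_{xy}$. Proposition \ref{morita} shows that $p$ is good for $\B'$. The stabilizers $G_x/P$ have order prime to $p$. By Proposition \ref{equivariant}, $p$ is good for $(\B')^{G/P}\simeq\Cc$. \qed

\section{Hopf orders with semisimple reduction}

Let $H$ be a finite-dimensional semisimple Hopf algebra over $K$. A \emph{Hopf order} of $H$ is an $R$-lattice $\Ho\subset H$ that is closed under all the Hopf algebra operations. Its reduction is the Hopf algebra $\Ho\ot_Rk$.

\begin{theorem}\label{hopf}
The Hopf algebra $H$ has a Hopf order with semisimple reduction if and only if $p$ is good for $\Rep(H)$. Such an order is unique.
\end{theorem}

\begin{proof}
Let $\Ho$ be such an order. It is a product of matrix algebras by Lemma \ref{split}. So the category of $\Ho$-modules that are free of finite rank over $R$ is a good model of $\Rep(H)$.

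Conversely, let $\X$ be a good model. By Theorem \ref{functors}(i), the forgetful functor of $\Rep(H)$ extends to a tensor functor $\omega$ from $\X$ to free $R$-modules of finite rank. The algebra $\Ho=\End(\omega)=\prod_i\End_R(\omega(X_i))$ is a lattice in $H$ with semisimple reduction. The coproduct, counit, and antipode of $H$ are induced by the tensor product, the unit, and the duality. These are all defined on $\X$ and preserved by $\omega$. So $\Ho$ is a Hopf order.

Finally, let $\Ho$ and $\Ho'$ be two such orders, with associated good models $\X$ and $\X'$. Theorem \ref{functors}(i) gives a tensor functor $\Phi:\X\to\X'$ and a monoidal family of $H$-module isomorphisms $\eta_L:\Phi(L)\ot_RK\to L\ot_RK$. We compose with the forgetful functors and apply Theorem \ref{functors}(ii) to $\eta$ and $\eta^{-1}$. It follows that $\eta_L$ maps $\Phi(L)$ onto $L$, so $L$ is stable under $\Ho'$. For $L=\Ho$ this gives $\Ho'\subseteq\Ho$. Equality follows by symmetry.
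\end{proof}

A Drinfeld twist does not change the tensor category of representations. Theorems \ref{hopf} and \ref{main} therefore give:

\begin{corollary}\label{twist}
Let $J$ be a twist for $H$.
\begin{enumerate}
\item[(i)] $H_J$ has a Hopf order with semisimple reduction if and only if $H$ has one.
\item[(ii)] If $\Rep(H)$ is weakly group-theoretical, this happens if and only if every simple $H$-module has dimension prime to $p$.
\end{enumerate}
\end{corollary}

\begin{remark}
Semisimplicity of the reduction is essential in (i). Take $G=\mathbf{PSL}_2(p^m)$ with $m>1$. The group ring $RG$ is a Hopf order of $KG$. For the twists arising from abelian $p$-subgroups, \cite[Section 4]{CCM} exhibits a character value that would be integral if a Hopf order existed, and that has $p$ in its denominator.
\end{remark}

\end{document}
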